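# A short proof of Billerey's irreducibility criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billerey attached explicit integers $R_{\mathfrak q}$ to an elliptic curve over a number field. Apart from an explicit finite set of primes, every prime degree of a rational isogeny divides them. If the curve has no complex multiplication, infinitely many of them are nonzero. We give a short proof of this theorem from textbook results. The Chinese remainder theorem replaces local class field theory, and a parity argument and a pigeonhole argument remove the need for Serre's open image theorem. The proof gives non-vanishing under the optimal hypothesis $\operatorname{End}_K(E)=\mathbf Z$.

## 1. The theorem

Let $K\subset\overline{\mathbf Q}$ be a number field of degree $d$, discriminant $D_K$ and class number $h$, and put $G_K=\operatorname{Gal}(\overline{\mathbf Q}/K)$. Let $E$ be an elliptic curve over $K$. A prime number $p$ is *exceptional* if $E[p]$ contains a $G_K$-stable line. We call a prime of $K$ good, additive, potentially supersingular, and so on, according to the reduction of $E$.

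For a good prime $\mathfrak q$, let $P_{\mathfrak q}=X^2-t_{\mathfrak q}X+N\mathfrak q$ be the characteristic polynomial of Frobenius. Choose any generator $\gamma$ of $\mathfrak q^h$, and put

$$
R_{\mathfrak q}=\prod_{k=0}^{\lfloor d/2\rfloor}\ \prod_{\alpha}\ \prod_{\gamma_1,\dots,\gamma_k}\bigl(\alpha^{12h}-(\gamma_1\cdots\gamma_k)^{12}\bigr). \tag{1}
$$

Here $\alpha$ runs over the two roots of $P_{\mathfrak q}$, and each $\gamma_i$ runs independently over the conjugates of $\gamma$ over $\mathbf Q$.

Call a prime number $\ell$ good if all the primes in $\ell\mathcal O_K=\prod\mathfrak q^{e_{\mathfrak q}}$ are good. In that case put

$$
B_\ell=\prod_{k=0}^{\lfloor d/2\rfloor}\ \prod_{(\alpha_{\mathfrak q})}\Bigl(\ell^{12k}-\prod_{\mathfrak q\mid\ell}\alpha_{\mathfrak q}^{12e_{\mathfrak q}}\Bigr), \tag{2}
$$

where each $\alpha_{\mathfrak q}$ runs over the two roots of $P_{\mathfrak q}$.

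Both products are Galois-invariant algebraic integers, so they lie in $\mathbf Z$. They are the integers of [B], with the resultants expanded by the formula $\operatorname{Res}(F,G)=\prod_{F(x)=0}G(x)$ for monic $F$.

**Theorem.**

**(a)** *Let $p$ be exceptional. Suppose that no potentially supersingular prime above $p$ is additive or ramified over $\mathbf Q$. Then $p\mid R_{\mathfrak q}$ for every good $\mathfrak q$, and $p\mid B_\ell$ for every good $\ell$. (If $d=1$, assume $\mathfrak q\nmid p$ and $\ell\ne p$.)*

**(b)** *If $\operatorname{End}_K(E)=\mathbf Z$, then $R_{\mathfrak q}\neq0$ for all $\mathfrak q$ in a set of positive density.*

### Previous results

Billerey's main theorem [B, Théorème 2] has two parts. The first gives $p\mid R_{\mathfrak q}$ as in (a), provided that $p\nmid 6D_K$ and that no prime above $p$ is both additive and potentially supersingular. The second says that infinitely many $R_{\mathfrak q}$ are nonzero if $\operatorname{End}_{\overline{\mathbf Q}}(E)=\mathbf Z$. His Théorème 1 is the analogue of the first part for $B_\ell$. The theorem above contains both of these theorems.

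The divisibility comes from a formula for the isogeny character on principal ideals, formula (3) below, which goes back to Momose [M]. David [D] reproved it and Freitas–Siksek [FS] applied it. Banwait–Derickx [BD] extended it to non-Galois $K$ and ramified $p$. The versions in [M, D, BD] also cover potentially supersingular reduction above $p$, which Billerey's theorem does not need. For the non-vanishing, I know of no proof other than Billerey's.

### What is new

The main contribution is the proof, which simplifies three steps.

1. **Inertia.** Billerey quotes the ramification of the isogeny character from Serre and Kraus. The proofs in [D, BD] treat the primes above $p$ separately, using the theory of tame inertia characters. Here one argument, given in full, treats the primes above $p$ and away from $p$ together.

2. **Reciprocity.** Billerey uses idèles, local–global compatibility and the explicit local reciprocity law for $\mu_p$, followed by a calculus of resultants modulo $p$. We observe that two characters have coprime conductors. Formula (3) then follows in one line from Artin reciprocity and the Chinese remainder theorem.

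3. **Non-vanishing.** Billerey goes through the possible supersingular traces and then quotes a result on Frobenius fields [Se1, IV-14] that rests on the open image theorem. We replace both by the elementary Lemmas 2 and 3. We use Shafarevich's theorem to supply one auxiliary non-exceptional prime. That theorem is the first step in Serre's proof of the open image theorem, so the earlier proof depends on it too.

Part (b) also covers curves whose complex multiplication is not defined over $K$. I have not seen this stated before, and Section 6 shows that it is optimal.

Several ideas are borrowed. Lemma 1 uses ideas of Serre–Tate [ST, §2] and Serre [Se2, §1]. The auxiliary element $b$ in Section 4 is the device by which Hasse defined the norm residue symbol. Lemma 2 is a short variant of Momose's comparison of valuations at a split prime [M, Lemma 2]. Lemma 3 is a case of the local–global principle for isogenies studied by Sutherland [Su] and Anni [A]. Their proofs use the classification of subgroups of $\mathrm{PGL}_2(\mathbf F_r)$, which we do not need.

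## 2. Standard facts

Write $I_v$ for the inertia group of $\overline K_v/K_v$. We say that a prime of $K$ has *degree one* if its ramification index and residue degree over $\mathbf Q$ are both $1$. Such primes have density $1$. We use Chebotarev's density theorem and the following facts.

**(F1) Frobenius** [Si, III.8, V.2, VII.4]. The determinant of $G_K$ on $E[p]$ is the cyclotomic character $\chi$. At a good prime $\mathfrak q\nmid p$, the module $E[p]$ is unramified, and $\operatorname{Frob}_{\mathfrak q}$ has characteristic polynomial $P_{\mathfrak q}\bmod p$.

**(F2) Local models** [Si, C.14.1, VII.5.5, VII.1.3]. If $v(j(E))<0$, then $E(\overline K_v)\cong\overline K_v^{\times}/q_E^{\mathbf Z}$ with $v(q_E)>0$. This isomorphism is Galois-equivariant over an extension of $K_v$ of degree at most $2$.

If $v(j(E))\ge0$, then $E$ has a *good model* over $\overline K_v$, that is, an integral Weierstrass equation with unit discriminant. An isomorphism between good models reduces to an isomorphism between their reductions.

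**(F3) Formal group** [Si, IV.7, V.3.1, VII.2.2]. On a good model, the $p$-torsion points that reduce to zero correspond Galois-equivariantly to the zeros of positive valuation of an integral power series $[p](T)=pT+\cdots$. Its first unit coefficient is in degree $1$ if $v\nmid p$. If $v\mid p$, it is in degree $p$ for ordinary reduction and $p^2$ for supersingular reduction. This degree is the number of such points.

**(F4) Artin reciprocity** [N, VI.6–7]. Let $\psi:G_K\to\mathbf F_p^\times$ be a character that is unramified outside a finite set $S$ and trivial on complex conjugations. For nonzero $a\in\mathcal O_K$ prime to $S$, put
$$\psi(a)=\prod_{\mathfrak q\mid a}\psi(\operatorname{Frob}_{\mathfrak q})^{v_{\mathfrak q}(a)}.$$
For large $n$, the value $\psi(a)$ depends only on the classes of $a$ modulo $v^n$ for $v\in S$.

**(F5) Shafarevich's theorem** [Si, IX.6.2]. Up to $K$-isomorphism, only finitely many elliptic curves are $K$-isogenous to $E$.

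## 3. Inertia

**Lemma 1.** *Let $p$ be a prime number and $v$ a prime of $K$.*

*(i) Suppose that $v\nmid p$, or that $v$ is not potentially supersingular. Then there is a nonzero homomorphism $\pi$ from $E[p]$ to an abelian group such that $\pi\circ g^{12}=\pi$ for all $g\in I_v$. If $v$ is good, we can arrange that $\pi\circ g=\pi$.*

*(ii) If $v\mid p$ is good, supersingular and unramified over $\mathbf Q$, then $G_K$ is transitive on $E[p]\setminus\{0\}$.*

*Proof.* (i) Suppose $v(j(E))<0$. Let $\pi$ be induced by the valuation
$$\overline K_v^\times/q_E^{\mathbf Z}\longrightarrow\mathbf Q/v(q_E)\mathbf Z.$$
It does not kill $q_E^{1/p}$, and $\pi\circ g^2=\pi$ by (F2).

Otherwise, choose an isomorphism $\varphi:E\to E'$ onto a good model, and let $\pi(x)$ be the reduction of $\varphi(x)$. By (F3), the kernel of $\pi$ has order at most $p$, so $\pi\ne0$.

For $g\in I_v$, the conjugate model $E'^g$ has the same reduction $\widetilde E'$ as $E'$. Hence $\varphi^g\varphi^{-1}:E'\to E'^g$ reduces to an automorphism $\varepsilon$ of $\widetilde E'$. Reducing the identity $\varphi^g(gx)=g(\varphi(x))$ gives
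$$\varepsilon\circ\pi\circ g=\pi.$$
An automorphism of an elliptic curve is a root of unity of degree at most $2$ over $\mathbf Q$, so $\varepsilon^{12}=1$. Thus $\pi\circ g^{12}=\pi$. If $v$ is good, take $\varphi$ defined over $K_v$, so that $\varepsilon=1$.

(ii) By (F3) and Weierstrass preparation over $K_v$, the series $[p](T)/T$ is an invertible series times a distinguished polynomial $f$ of degree $p^2-1$. The roots of $f$ correspond to the nonzero points of $E[p]$. Since $f(0)$ is a unit times the uniformizer $p$, the polynomial $f$ is Eisenstein. Its roots are therefore all conjugate. ∎

## 4. Proof of (a)

Let $\lambda$ and $\lambda'$ be the characters of $G_K$ on a stable line $C\subset E[p]$ and on $E[p]/C$. Put $\psi=\lambda^{12}$ and $\psi'=\lambda'^{12}$. These are trivial on complex conjugations, and $\psi\psi'=\chi^{12}$.

By hypothesis, a potentially supersingular prime above $p$ would be good and unramified. Lemma 1(ii) excludes this, because $C$ is stable. So Lemma 1(i) applies at every prime $v$.

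If $\pi(C)\ne0$, then $\psi$ is unramified at $v$. If $\pi(C)=0$, then $\psi'$ is unramified at $v$. Hence *the sets $S$ and $S'$ of primes at which $\psi$ and $\psi'$ ramify are disjoint*. Since $\psi\psi'$ is unramified away from $p$, both sets consist of primes above $p$.

Fix a prime $\mathfrak P$ above $p$ in the ring of all algebraic integers. Let $\Sigma$ be the set of embeddings $\sigma:K\to\overline{\mathbf Q}$ with $\sigma^{-1}(\mathfrak P)\in S$, and define $\Sigma'$ from $S'$ in the same way. These sets are disjoint. After exchanging the names of $\lambda$ and $\lambda'$ if necessary, we have $|\Sigma|\le d/2$.

Let $a\in\mathcal O_K$ be prime to $p$, and take $n$ large. By the Chinese remainder theorem, choose $b\in\mathcal O_K$ with
$$b\equiv a \pmod{v^n}\ \text{ for }v\in S,\qquad b\equiv1\pmod{v^n}\ \text{ for the other }v\mid p.$$
By (F4), $\psi(b)=\psi(a)$ and $\psi'(b)=1$. Since $\chi(\operatorname{Frob}_{\mathfrak q})=N\mathfrak q \bmod p$, we obtain

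$$
\psi(a)=\psi(b)\psi'(b)\equiv N_{K/\mathbf Q}(b)^{12}=\prod_{\sigma}\sigma(b)^{12}\equiv\prod_{\sigma\in\Sigma}\sigma(a)^{12}\pmod{\mathfrak P}. \tag{3}
$$

For each good $\mathfrak q\nmid p$, (F1) gives a root $\alpha_{\mathfrak q}$ of $P_{\mathfrak q}$ with $\lambda(\operatorname{Frob}_{\mathfrak q})\equiv\alpha_{\mathfrak q}\pmod{\mathfrak P}$. Taking $a=\gamma$ in (3), and then $a=\ell\neq p$, gives
$$
\alpha_{\mathfrak q}^{12h}\equiv\prod_{\sigma\in\Sigma}\sigma(\gamma)^{12},
\qquad
\prod_{\mathfrak q\mid\ell}\alpha_{\mathfrak q}^{12e_{\mathfrak q}}\equiv\ell^{12|\Sigma|}\pmod{\mathfrak P}.
$$
So each of (1) and (2) has a factor in $\mathfrak P$, with $k=|\Sigma|$. All the factors are algebraic integers, so $R_{\mathfrak q}$ and $B_\ell$ lie in $\mathfrak P\cap\mathbf Z=p\mathbf Z$.

Finally, let $d\ge2$ and let $\mathfrak q\mid p$ be good. Choose $\mathfrak P$ above $\mathfrak q$. It contains $\gamma$. It also contains a root of $P_{\mathfrak q}$, since the product of the roots is $N\mathfrak q$. Thus a factor of $R_{\mathfrak q}$ with $k=1$ lies in $\mathfrak P$. The same holds for $B_p$ when $p$ is good. ∎

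## 5. Proof of (b)

**Lemma 2.** *Let $\mathfrak q$ be a good prime of degree one. If $P_{\mathfrak q}$ has no root in $K$, then $R_{\mathfrak q}\ne0$.*

*Proof.* Put $\ell=N\mathfrak q$. Extend $v_{\mathfrak q}$ to a valuation $w$ of $\overline{\mathbf Q}$, so that $w(\ell)=1$ and $w(\gamma)=h$. The conjugates of $\gamma$ are integral, and $N_{K/\mathbf Q}(\gamma)=\pm\ell^h$ also has valuation $h$. So every conjugate other than $\gamma$ itself has valuation $0$.

Suppose that $R_{\mathfrak q}=0$, say
$$\alpha^{12h}=(\gamma_1\cdots\gamma_k)^{12}.$$
Then $w(\alpha)=m$, where $m$ is the number of indices $i$ with $\gamma_i=\gamma$.

Choose $g\in G_K$ exchanging the two roots of $P_{\mathfrak q}$, and apply it to this equation. As $g$ fixes $\gamma$ and permutes the other conjugates, $w(g\alpha)=m$ as well. Hence
$$1=w(\ell)=w(\alpha)+w(g\alpha)=2m,$$
which is impossible. ∎

**Lemma 3.** *Let $\mathfrak r$ be a good prime of degree one whose norm $r\ge5$ is not exceptional. Then some element of $G_K$ stabilizes no line in $E[r]$.*

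*Proof.* Let $G$ be the image of $G_K$ in $\mathrm{GL}(E[r])$.

If $\mathfrak r$ is supersingular, then $G$ is transitive on the $r+1$ lines, by Lemma 1(ii). Its elements therefore stabilize one line on average. The identity stabilizes more than one, so some element stabilizes none.

Now let $\mathfrak r$ be ordinary. Since $K_{\mathfrak r}=\mathbf Q_r$, there is $g\in I_{\mathfrak r}$ such that $\chi(g)$ generates $\mathbf F_r^\times$. By Lemma 1(i) and (F1), its eigenvalues are $1$ and $\chi(g)$. Taking powers of $g$, we see that in a suitable basis $G$ contains
$$M_t=\operatorname{diag}(t,1)\qquad\text{for all }t\in\mathbf F_r^\times.$$

The stabilizers of the two coordinate axes are proper subgroups of $G$, because $r$ is not exceptional. A group is never the union of two proper subgroups, so some $A=(a_{ij})\in G$ stabilizes neither axis.

The $r-1$ matrices $AM_t$ then stabilize neither axis. No two of them stabilize a common line, since for $s\neq t$ the matrix $(AM_s)^{-1}AM_t=M_{t/s}$ stabilizes only the axes. There are just $r-1$ lines other than the axes. So if every $AM_t$ stabilized a line, each would stabilize exactly one, and would have a repeated eigenvalue. This would give
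$$(a_{11}t+a_{22})^2=4t\det A\qquad\text{for all }t\in\mathbf F_r^\times.$$
As $r-1>2$, this would be an identity of polynomials in $t$. But the left side is a square and the right side has degree one. ∎

*Proof of (b).* We first recall Serre's argument [Se1, IV.2.1] that only finitely many primes are exceptional. Suppose that stable subgroups $C,C'$ of distinct prime orders $p,p'$ have $K$-isomorphic quotients. Using the dual isogeny, we get a $K$-endomorphism
$$E\to E/C\cong E/C'\to E$$
of non-square degree $pp'$. This contradicts $\operatorname{End}_K(E)=\mathbf Z$. Finiteness now follows from (F5).

We can therefore choose a prime $\mathfrak r$ as in Lemma 3. By that lemma, Chebotarev's theorem and (F1), the good primes $\mathfrak q$ of degree one for which $P_{\mathfrak q}$ has no root in $\mathbf F_r$ have positive density. For such $\mathfrak q$, the polynomial $P_{\mathfrak q}$ has no root in $K$, since a root would lie in $\mathcal O_K$ and reduce to a root in $\mathcal O_K/\mathfrak r=\mathbf F_r$. Lemma 2 gives $R_{\mathfrak q}\ne0$. ∎

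## 6. Sharpness

The following two remarks are not needed for the theorem.

**The hypothesis in (b) is necessary.** Let $\varphi\in\operatorname{End}_K(E)\setminus\mathbf Z$. Its characteristic polynomial has two distinct roots in $\mathbf F_p$ for infinitely many $p$. For these $p$, its eigenlines in $E[p]$ are $G_K$-stable. By (a), every $R_{\mathfrak q}$ then has infinitely many prime divisors, and so is zero.

**The converse of Lemma 2 holds.** Let $\mathfrak q$ be good of degree one, and suppose the roots of $P_{\mathfrak q}$ lie in $K$. One of them, $\alpha$, lies in $\mathfrak q$. By Hasse's bound, $F=\mathbf Q(\alpha)$ is imaginary quadratic. The ideal $\alpha\mathcal O_F$ has prime norm $N\mathfrak q$, so it equals $N_{K/F}\mathfrak q$. The units of $F$ have order dividing $12$, hence
$$\alpha^{12h}=N_{K/F}(\gamma)^{12}.$$
Thus a factor of (1) with $k=d/2$ vanishes. For good primes of degree one, we conclude that
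$$R_{\mathfrak q}=0\iff t_{\mathfrak q}^2-4N\mathfrak q\ \text{ is a square in }K.$$
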